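\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,microtype,amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cO}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Robust Contextual Pricing by Undercutting the Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Castiglioni and Stradi (2026) proved that contextual pricing in dimension $d$, over $T$ rounds of which at most a known number $C$ are corrupted, admits regret $\cO(Cd+d^2\log T)$. We give a one-page proof of the stronger bound $\cO(Cd+d\log T)$. The seller always posts a price just below a weighted median, and halves the weight of the parameters that the feedback contradicts. The analysis consists of the usual weight count and one cone estimate. The same weights also give a short proof of their high-probability upper bound for unknown $C$. Finally, we show that the term $Cd$ is necessary in their known-$C$ model.
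\end{abstract}

\tableofcontents

\section{Introduction}

In contextual pricing, a seller sees a context $u_t\in\mathbb R^d$, names a price, and is told whether a buyer with valuation $v_t=\ip{u_t}{\theta^\star}$ accepts it. The vector $\theta^\star$ is hidden, and in the robust version of the problem up to $C$ of the $T$ answers are false. The loss is asymmetric: a price slightly below $v_t$ costs almost nothing, while a price slightly above it forfeits the sale.

Castiglioni and Stradi~\cite{CS26} obtained the first regret bound for this problem in which $C$ does not multiply a function of $T$, namely $\cO(Cd+d^2\log T)$. They locate the valuation with the density method of Paes Leme, Podimata, and Schneider~\cite{PPS22}. To decide when a price is safe, they add a second mechanism, built from $\Theta(C+d\log T)$ collections of past observations. This suggests a question:
\begin{quote}
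\emph{Does the density alone already determine a safe price?}
\end{quote}
We show that it does.

\subsection{Our Results and Techniques}

\subsubsection*{Known Corruption Budget}

Our main result implies the main theorem of~\cite{CS26}, in the same model, and removes a factor $d$ from its horizon term.

\begin{theorem*}[Theorem~\ref{thm:known}]
A deterministic algorithm that is given $C$ has regret $R_T=\cO(Cd+d\log T)$.
\end{theorem*}

The algorithm posts the weighted median of $\ip{u_t}{\theta}$ minus a margin $\epsilon$. It then halves the weight of every $\theta$ that contradicts the answer by at least $\epsilon$. There are two kinds of rounds.

\paragraph{Heavy Rounds}
A round is \emph{heavy} if at least a quarter of the weight is penalized. The total weight then drops by a constant factor, which can happen only $\cO(C+d\log(1/\epsilon))$ times. Every uncorrupted round that loses a sale is heavy.

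\paragraph{Light Rounds}
In any other uncorrupted round, a quarter of the weight lies in a slab of width $2\epsilon$ around the price. Our key observation is that such a slab must be near $\theta^\star$. Moving a point towards $\theta^\star$ cannot make it violate a truthful answer that it satisfied before, so its weight falls by a factor of at most $2^C$. If the slab were farther than $\cO(d2^C\epsilon)$ from $\theta^\star$, the cone joining the two would weigh more than the whole space.

An exponential loss in $C$ is harmless here, because the margin enters the number of heavy rounds only through its logarithm. Taking $\epsilon=2^{-C}/T$ proves the theorem. The complete argument is in Section~\ref{sec:known}, which uses nothing from the later sections.

\paragraph{Lower Bound}
For $d\geq2$ and $T\geq Cd^2$, regret $\Omega(Cd)$ is unavoidable (Theorem~\ref{thm:lower}). In this range our bound is therefore optimal whenever $C\geq\log T$. In particular, the rate $\cO(C+d\log T)$, proposed as a goal in~\cite{CS26}, cannot be attained in the known-$C$ model.

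\subsubsection*{Unknown Corruption Budget}

We also recover the second upper bound of~\cite{CS26}, with $\log(2/\delta)$ in place of $\log(T/\delta)$.

\begin{theorem*}[Theorem~\ref{thm:unknown}]
For every $\delta\in(0,1)$, a randomized algorithm that is not given $C$ has, with probability at least $1-\delta$, regret $R_T=\cO(Cd+d^2\log T+d\log T\log(2/\delta))$.
\end{theorem*}

Here we borrow the discounted matrix counter of~\cite{CS26}, which decides how often to try a higher price. We apply it directly to the median, and we control the undetected errors with a single supermartingale. We do not revisit their lower bound for unknown $C$.

\subsection{Related Works and What the New Proof Avoids}

\paragraph{Pricing with and without Corruption}
The study of regret in posted pricing goes back to Kleinberg and Leighton~\cite{KL03}. For linear valuations, Cohen, Lobel, and Paes Leme~\cite{CLP20} price conservatively once the set of consistent parameters is thin in the direction of the context. Our light rounds are a weighted analogue of this idea. Without corruption, regret $\cO(d\log\log T+d\log d)$ is achievable~\cite{LPS21}. Corruptions were introduced to this problem in~\cite{KLPS23}. Gupta, Guruganesh, Paes Leme, and Schneider~\cite{GGPS25} obtained $\cO(Cd\log\log T)$, which remains better than our bound for small $C$. An additive bound without contexts appears in~\cite{KSCM26}. Table~\ref{tab:comparison} summarizes the known-$C$ results.

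\paragraph{Density-Based Methods}
Halving the weight of contradicted hypotheses is the Weighted Majority rule~\cite{LW94}. Its use for contextual search, with a window that protects a neighborhood of $\theta^\star$, is due to~\cite{PPS22}, and Lemma~\ref{lem:heavy} is a version of their argument. That argument shows that the median is usually close to the valuation. It does not bound the loss of a seller who only posts prices below the median, and Lemma~\ref{lem:cone} supplies this step. The recent contextual search bounds of~\cite{CFG26,Sak26} concern absolute error, which does not control the number of lost sales.

\paragraph{Evidence Sets}
The closest work is~\cite{CS26}, and we know of no other proof of its main theorem. That proof distributes observations among disjoint evidence sets, tests each set with a convex program, and commits to an order statistic of the resulting predictions. It bounds the size of each set by a maximum-determinant potential. It then passes from an auxiliary proximity feedback to sale feedback by inflating the corruption budget. All of this comes on top of the density argument, and Lemma~\ref{lem:cone} replaces all of it.

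\begin{table}[ht]
\centering
\caption{Regret bounds with a known corruption budget.}
\label{tab:comparison}
\begin{tabular}{lcc}
\toprule
\textbf{Work}&\textbf{Regret}&\textbf{Contextual}\\
\midrule
\cite{GGPS25}&$\cO(Cd\log\log T)$&yes\\
\cite{KSCM26}&$\cO(C+\log T)$&no\\
\cite{CS26}&$\cO(Cd+d^2\log T)$&yes\\
\textbf{This work}&$\cO(Cd+d\log T)$&yes\\
\bottomrule
\end{tabular}
\end{table}

\section{Contextual Pricing}
\label{sec:model}

We work in the model of~\cite{CS26}.

\paragraph{Notation}
We write $\Theta$ for the closed Euclidean unit ball of $\mathbb R^d$ and $e_1,\ldots,e_d$ for the standard basis. For a positive definite matrix $M$, we set $\|x\|_M=\sqrt{x^\top Mx}$. Logarithms are natural unless a base is shown, and $T\geq2$.

\subsection{Uncorrupted Contextual Pricing}

A hidden parameter $\theta^\star\in\Theta$ is fixed in advance. In round $t=1,\ldots,T$, an adversary reveals a context $u_t$ with $\|u_t\|_2\leq1$ and $v_t=\ip{u_t}{\theta^\star}\geq0$. The seller posts $p_t$, and the outcome is $y_t=\mathbb I\{p_t\leq v_t\}$. The regret is
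\[
R_T=\sum_{t=1}^T(v_t-p_ty_t).
\]
Every summand is nonnegative. Our algorithms post nonnegative prices, so each of their rounds costs at most $1$.

\subsection{Robust Contextual Pricing}

The seller observes a bit $Y_t$ instead of $y_t$. The adversary adaptively selects at most $C$ \emph{corrupted} rounds, in which it chooses $Y_t$ freely after seeing $p_t$. In all other rounds $Y_t=y_t$. In the \emph{known-$C$ setting}, the seller is given $C$, and the adversary may select a round after seeing its price. In the \emph{unknown-$C$ setting}, the seller is not given $C$, and a round must be selected before its price is drawn.

\section{Pricing Below the Median}
\label{sec:known}

This section proves the main theorem.

\subsection{Algorithmic Approach}

Fix a margin $\epsilon\in(0,1]$. The seller keeps a weight function $w_t$, where $w_1$ is the uniform probability density on $\Theta$. Let $W_t=\int w_t$, and let $\mu_t$ be the probability measure with density $w_t/W_t$. Let $m_t\in[0,1]$ be a median of $\ip{u_t}{\theta}$ under $\theta\sim\mu_t$, replaced by $0$ if it is negative. The \emph{lower price} is
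\[
L_t=\max\{0,m_t-\epsilon\}.
\]
After posting a price $p_t$ and observing $Y_t$, the seller obtains $w_{t+1}$ by halving $w_t$ on the set
\begin{equation}\label{eq:cut}
H_t=\begin{cases}
\{\theta:\ip{u_t}{\theta}\leq p_t-\epsilon\}&\text{if }Y_t=1,\\
\{\theta:\ip{u_t}{\theta}\geq p_t+\epsilon\}&\text{if }Y_t=0.
\end{cases}
\end{equation}

\begin{algorithm}[ht]
\caption{Undercutting the Median}
\label{alg:known}
\begin{algorithmic}[1]
\Require Horizon $T$, corruption budget $C$
\State Set $\epsilon=2^{-C}/T$
\For{$t=1,\ldots,T$}
\State Observe $u_t$ and post $p_t=L_t$
\State Observe $Y_t$ and halve the weight on $H_t$
\EndFor
\end{algorithmic}
\end{algorithm}

Call round $t$ \emph{heavy} if $\mu_t(H_t)\geq1/4$, and \emph{light} otherwise. Every uncorrupted round has two properties.
\begin{itemize}
\item[(a)] \emph{$H_t$ contains no point at distance less than $\epsilon$ from $\theta^\star$.} Indeed, such a point satisfies $|\ip{u_t}{\theta}-v_t|<\epsilon$, and $Y_t=1$ exactly when $v_t\geq p_t$.
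\item[(b)] \emph{If $L_t$ is posted and does not sell, the round is heavy.} Indeed, $L_t>v_t\geq0$, so $L_t+\epsilon=m_t>0$ is a true median and $\mu_t(H_t)\geq1/2$.
\end{itemize}

\subsection{An \texorpdfstring{$\cO(Cd+d\log T)$}{O(Cd + d log T)} Regret Bound}

The next two lemmas hold for every margin $\epsilon\in(0,1]$ and every sequence of prices.

\subsubsection{Bounding the Number of Heavy Rounds}

Heavy rounds shrink the total weight, while a neighborhood of $\theta^\star$ is penalized only in corrupted rounds.

\begin{lemma}\label{lem:heavy}
There are at most $K=6C+6d\log_2(3/\epsilon)$ heavy rounds.
\end{lemma}

\begin{proof}
The set $\theta^\star+\frac\epsilon3(\Theta-\theta^\star)$ lies in $\Theta$ and has initial weight $(\epsilon/3)^d$. Its points are within $2\epsilon/3$ of $\theta^\star$, so by (a) their weights are halved at most $C$ times. Also, $W_1=1$ and $W_{t+1}=(1-\mu_t(H_t)/2)W_t$. If there are $N$ heavy rounds, it follows that
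\[
2^{-C}(\epsilon/3)^d\leq W_{T+1}\leq(7/8)^N\leq2^{-N/6}.\qedhere
\]
\end{proof}

\subsubsection{The Weight Concentrates Only Near the Valuation}

A convex body contains the cone spanned by any of its cross-sections and any of its points, and this cone has volume $\text{base}\times\text{height}/d$. This classical estimate holds for our weights up to a factor $2^C$, provided that the apex is $\theta^\star$.

\begin{lemma}\label{lem:cone}
If $u_t\neq0$, then $\ip{u_t}{\theta}$, for $\theta\sim\mu_t$, has a density $f$ such that
\[
f(x)\,|v_t-x|\leq d\,2^C\qquad\text{for every }x\in\mathbb R.
\]
\end{lemma}

\begin{proof}
For $s\in[0,1)$, let $h_s(\theta)=(1-s)\theta+s\theta^\star$, which maps $\Theta$ into itself. If round $r$ is uncorrupted, the complement of $H_r$ is convex and, by (a), contains $\theta^\star$. Hence $h_s(\theta)\in H_r$ implies $\theta\in H_r$. Since at most $C$ rounds are corrupted,
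\[
w_t(h_s(\theta))\geq2^{-C}w_t(\theta)\qquad\text{for every }\theta\in\Theta.
\]
The density $f(x)$ is the integral of $w_t$ over the hyperplane $\{\ip{u_t}{\theta}=x\}$, divided by $W_t\|u_t\|_2$. (For $d=1$, the integral is the value at a point.) The map $h_s$ sends this hyperplane onto the one at level $x+s(v_t-x)$, and scales $(d-1)$-dimensional volume by $(1-s)^{d-1}$. Therefore $f(x+s(v_t-x))\geq2^{-C}(1-s)^{d-1}f(x)$. Integrating $f$ between $x$ and $v_t$ gives
\[
1\geq|v_t-x|\int_0^1f\bigl(x+s(v_t-x)\bigr)\,\mathrm ds\geq\frac{|v_t-x|\,f(x)}{d\,2^C}.\qedhere
\]
\end{proof}

\subsubsection{Final Result}

\begin{theorem}\label{thm:known}
In the known-$C$ setting, Algorithm~\ref{alg:known} has regret
\[
R_T\leq6Cd+7C+6d\log_2(3T)+9d=\cO(Cd+d\log T).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:heavy} with $\epsilon=2^{-C}/T$, the rounds that are corrupted or heavy cost at most $C+K=6Cd+7C+6d\log_2(3T)$ in total.

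Let $t$ be uncorrupted and light. By (b), a sale occurs, so the round costs $v_t-p_t$. Lightness gives $\mu_t\{\ip{u_t}{\theta}\leq p_t-\epsilon\}<1/4$, and $p_t+\epsilon\geq m_t$ gives $\mu_t\{\ip{u_t}{\theta}\leq p_t+\epsilon\}\geq1/2$. If $v_t>p_t+\epsilon$, then $u_t\neq0$, and Lemma~\ref{lem:cone} yields
\[
\frac14\leq\int_{p_t-\epsilon}^{p_t+\epsilon}f(x)\,\mathrm dx\leq\frac{2\epsilon\,d\,2^C}{v_t-p_t-\epsilon}.
\]
In either case, $v_t-p_t\leq\epsilon+8d\,2^C\epsilon\leq9d/T$. These rounds therefore cost at most $9d$ in total.
\end{proof}

\paragraph{Time Complexity}
The only nontrivial operation is finding a median for weights that are constant on the cells of an arrangement of at most $T$ hyperplanes. The algorithm of~\cite{CS26} needs a computation of the same kind, and neither algorithm is claimed to run in polynomial time. Our margin has $\cO(C+\log T)$ bits, whereas theirs has $\cO(\log T)$.

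\section{Handling Unknown \texorpdfstring{$C$}{C}}
\label{sec:unknown}

Without $C$, the margin cannot be tuned as above. We keep the weights of Section~\ref{sec:known}, set $\epsilon=1/T$, and occasionally post the \emph{upper price} $U_t=m_t+\epsilon$. Lemma~\ref{lem:heavy} now holds with $K=6C+6d\log_2(3T)$.

\subsection{How Often to Post the Upper Price}

Algorithm~\ref{alg:unknown} chooses the probability of $U_t$ with the matrix counter of~\cite{CS26}. The augmented vectors, the normalized insertion, and the discount are their ideas. We use the median as the prediction, and we apply the discount in heavy rounds, which the seller can recognize.

\begin{algorithm}[ht]
\caption{Undercutting the Median with Unknown Corruption}
\label{alg:unknown}
\begin{algorithmic}[1]
\Require Horizon $T$, confidence parameter $\delta\in(0,1)$
\State Set $\epsilon=1/T$, $k=1+\lceil\log(2/\delta)\rceil$, and $M_1=I_{d+1}$
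\For{$t=1,\ldots,T$}
\State Observe $u_t$, and set $a_t=(u_t,-m_t)\in\mathbb R^{d+1}$ and $\gamma_t=\|a_t\|_{M_t^{-1}}$
\State Post $U_t$ with probability $q_t=\min\{1/2,4k\gamma_t\}$, and $L_t$ otherwise
\State Observe $Y_t$ and halve the weight on the set $H_t$ of Equation~\eqref{eq:cut}
\State Set $\overline M_t=M_t+a_ta_t^\top/\gamma_t$, or $\overline M_t=M_t$ if $a_t=0$
\State Set $M_{t+1}=(1-1/k)^2\,\overline M_t$ if the round is heavy, and $M_{t+1}=\overline M_t$ otherwise
\EndFor
\end{algorithmic}
\end{algorithm}

For every $x\in\mathbb R^{d+1}$, we have
\begin{equation}\label{eq:growth}
|\ip{x}{a_t}|\leq\gamma_t\|x\|_{M_t}
\qquad\text{and}\qquad
\|x\|_{\overline M_t}\leq\|x\|_{M_t}+\tfrac12|\ip{x}{a_t}|.
\end{equation}
The first inequality is Cauchy--Schwarz. It implies $\|x\|_{\overline M_t}^2\leq\|x\|_{M_t}^2+|\ip{x}{a_t}|\,\|x\|_{M_t}$, which gives the second. We write $\mathbb E_t$ for the expectation conditional on everything that precedes the draw of $p_t$, including the decision to corrupt round $t$.

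\subsection{Bounding the Number of Upper-Price Rounds}

Let $N_U$ count the rounds in which $U_t$ is posted. The following determinant argument is adapted from~\cite{CS26}.

\begin{lemma}\label{lem:checks}
Let $Q=16(d+1)(k\log(1+T)+2K)$. Then $\sum_tq_t\leq Q$ in every execution, and $N_U\leq2(Q+k)$ with probability at least $1-e^{-k}$.
\end{lemma}

\begin{proof}
Since $\|a_t\|_2\leq2$, Equation~\eqref{eq:growth} gives $\|x\|_{M_{T+1}}\leq1+T$ for every unit vector $x$. Hence $\log\det M_{T+1}\leq2(d+1)\log(1+T)$. By the matrix determinant lemma, $\det\overline M_t=(1+\gamma_t)\det M_t$. Each of the at most $K$ discounts lowers the log-determinant by $2(d+1)\log\frac{k}{k-1}\leq4(d+1)/k$, as $k\geq2$. Thus
\[
\sum_t\log(1+\gamma_t)\leq2(d+1)\bigl(\log(1+T)+2K/k\bigr).
\]
The first claim follows from $q_t\leq4k\min\{1,\gamma_t\}\leq8k\log(1+\gamma_t)$.

Next, $\mathbb E_t[2^{\mathbb I\{p_t=U_t\}}e^{-q_t}]=(1+q_t)e^{-q_t}\leq1$. Iterating and using the first claim gives $\mathbb E[2^{N_U}]\leq e^Q$. Markov's inequality yields the second claim.
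\end{proof}

\subsection{Bounding the Error of the Median}

Let $\Delta_t=|v_t-m_t|\leq1$. An error makes the matrix grow in the direction $(\theta^\star,1)$, but it also makes a discount likely enough to offset this growth.

\begin{lemma}\label{lem:error}
Let $B=C+2Q+1$. With probability at least $1-e^{-k}$, it holds that $\sum_t\Delta_t\leq4B+6$.
\end{lemma}

\begin{proof}
Call round $t$ \emph{exposed} if it is uncorrupted, $\Delta_t>\epsilon$, and $q_t<1/2$. This is determined before the price is drawn. At most $2Q$ rounds have $q_t=1/2$, so the errors of the unexposed rounds always sum to at most $C+T\epsilon+2Q=B$.

Let $z=(\theta^\star,1)$ and $S_t=\|z\|_{M_t}$, and let $J_t$ indicate that round $t$ is heavy. Since $\Delta_t=|\ip{z}{a_t}|$, Equation~\eqref{eq:growth} gives
\[
\Delta_t\leq\gamma_tS_t
\qquad\text{and}\qquad
S_{t+1}\leq S_t+\Delta_t-J_tS_t/k.
\]
Define
\[
Z_t=S_t+\sum_{\substack{r<t\\r\text{ exposed}}}\Delta_r+\Bigl(B-\sum_{\substack{r<t\\r\text{ unexposed}}}\Delta_r\Bigr)\geq S_t>0.
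\]
We claim that the power $Z_t^k$ is a supermartingale. In an unexposed round, $Z_{t+1}\leq Z_t$. In an exposed round, $Z_{t+1}\leq Z_t+2\Delta_t-J_tS_t/k$, and one of the two prices makes the round heavy. Indeed, if $v_t>m_t+\epsilon$, then $U_t$ sells and $H_t=\{\ip{u_t}{\theta}\leq m_t\}$ has mass at least $1/2$. If $v_t<m_t-\epsilon$, then $L_t$ does not sell and (b) applies. Each price has probability at least $q_t$, so
\[
\mathbb E_t[J_t]\geq q_t=4k\gamma_t\geq4k\Delta_t/S_t.
\]
Using $1+x\leq e^x$, and $e^{-x}\leq1-x/2$ for $x\in[0,1]$, we obtain
\[
\mathbb E_t\bigl[(Z_{t+1}/Z_t)^k\bigr]
\leq e^{2k\Delta_t/Z_t}\,\mathbb E_t\bigl[e^{-J_tS_t/Z_t}\bigr]
\leq e^{2k\Delta_t/Z_t}\Bigl(1-\frac{2k\Delta_t}{Z_t}\Bigr)\leq1.
\]
This proves the claim. By Markov's inequality, $Z_{T+1}\leq eZ_1\leq3(B+2)$ with probability at least $1-e^{-k}$. Finally, $\sum_t\Delta_t\leq Z_{T+1}+B$.
\end{proof}

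\subsection{Final Result}

\begin{theorem}\label{thm:unknown}
In the unknown-$C$ setting, with probability at least $1-\delta$, Algorithm~\ref{alg:unknown} has regret
\[
R_T=\cO\bigl(Cd+d^2\log T+d\log T\log(2/\delta)\bigr).
\]
\end{theorem}

\begin{proof}
The rounds that are corrupted, are heavy, or post $U_t$ cost at most $C+K+N_U$. By (b), every other round sells at $L_t$ and costs $v_t-L_t\leq\Delta_t+\epsilon$. Since $2e^{-k}\leq\delta$, Lemmas~\ref{lem:checks} and~\ref{lem:error} give, with probability at least $1-\delta$,
\[
R_T\leq C+K+2(Q+k)+(4B+6)+1=\cO(Q).
\]
It remains to substitute $K=\cO(C+d\log T)$ and $k=\cO(\log(2/\delta))$ into $Q$.
\end{proof}

\section{The Price of Corruption in Dimension \texorpdfstring{$d$}{d}}
\label{sec:lower}

The term $Cd$ in Theorem~\ref{thm:known} comes from the exponentially small margin. A standard indistinguishability argument shows that no algorithm avoids it. The adversary can hide $C$ sales in any one direction, so the seller must risk about $C$ sales in each.

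\begin{theorem}\label{thm:lower}
Let $d\geq2$, $C\geq1$, and $T\geq Cd^2$ be integers. In the known-$C$ setting, every algorithm, possibly randomized, has $\mathbb E[R_T]\geq C(d-1)/4$ on some instance.
\end{theorem}

\begin{proof}
For each $i<d$, present the context $b_i=(e_i+e_d)/\sqrt2$ exactly $Cd$ times. Fill the remaining rounds with the zero context. First take $\theta^\star=e_d/\sqrt2$ and no corruption, so that every $b_i$ has valuation $1/2$. Let $N_i$ be the number of prices above $1/2$ posted on $b_i$ in this execution. Each costs $1/2$, so we are done if $\mathbb E[N_i]\geq C/2$ for every $i<d$.

Otherwise, Markov's inequality gives an index $i$ with $\mathbb P(N_i\leq C)\geq1/2$. Now take $\theta^\star=b_i$. This raises the valuation of $b_i$ to $1$ and changes no other valuation. The adversary reports no sale the first $C$ times that a price above $1/2$ is posted on $b_i$. Run both instances with the same random bits. When $N_i\leq C$, the feedback and the prices coincide in all rounds, by induction. At least $Cd-C$ rounds with valuation $1$ then have a price of at most $1/2$. The expected regret on the second instance is therefore at least $\frac12\cdot\frac12\,C(d-1)$.
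\end{proof}

For $C=d$ and $T=d^3$, this bound is $\Omega(d^2)$, whereas $C+d\log T=\cO(d\log d)$. Hence regret $\cO(C+d\log T)$ is impossible in the known-$C$ setting.

\section{Open Problems}

We leave two questions.
\begin{itemize}
\item The adversary in Theorem~\ref{thm:lower} sees the price before deciding to corrupt. If it must decide beforehand, can randomization remove the factor $d$ from $Cd$, and can the term $d^2\log T$ in Theorem~\ref{thm:unknown} be avoided?
\item Can regret $\cO(Cd+d\log T)$ be attained in time polynomial in $d$ and $T$?
\end{itemize}

\section*{AI Use Statement}
The text and proofs of this paper were produced by an AI system.

\begin{thebibliography}{KSCM26}

\bibitem[CFG+26]{CFG26}
R.~Cosson, F.~Fusco, A.~Gupta, S.~Leonardi, R.~Paes Leme, and M.~Russo.
Contextual search and bilateral trade with a trace-square-root potential.
arXiv:2611.09615, 2026.

\bibitem[CLP20]{CLP20}
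M.~C. Cohen, I.~Lobel, and R.~Paes Leme.
Feature-based dynamic pricing.
\emph{Management Science}, 2020.

\bibitem[CS26]{CS26}
M.~Castiglioni and F.~E. Stradi.
Decoupling corruption and horizon in robust contextual pricing.
arXiv:2607.11210, 2026.

\bibitem[GGPS25]{GGPS25}
A.~Gupta, G.~Guruganesh, R.~Paes Leme, and J.~Schneider.
Robust contextual pricing.
In \emph{NeurIPS}, 2025.

\bibitem[KL03]{KL03}
R.~Kleinberg and T.~Leighton.
The value of knowing a demand curve: Bounds on regret for online posted-price auctions.
In \emph{FOCS}, 2003.

\bibitem[KLPS23]{KLPS23}
A.~Krishnamurthy, T.~Lykouris, C.~Podimata, and R.~Schapire.
Contextual search in the presence of adversarial corruptions.
\emph{Operations Research}, 2023.

\bibitem[KSCM26]{KSCM26}
K.~Kalupahana, F.~E. Stradi, M.~Castiglioni, and A.~Marchesi.
Toward optimal regret in robust pricing: Decoupling corruption and time.
arXiv:2605.08290, 2026.

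\bibitem[LPS21]{LPS21}
A.~Liu, R.~Paes Leme, and J.~Schneider.
Optimal contextual pricing and extensions.
In \emph{SODA}, 2021.

\bibitem[LW94]{LW94}
N.~Littlestone and M.~K. Warmuth.
The weighted majority algorithm.
\emph{Information and Computation}, 1994.

\bibitem[PPS22]{PPS22}
R.~Paes Leme, C.~Podimata, and J.~Schneider.
Corruption-robust contextual search through density updates.
In \emph{COLT}, 2022.
Full version: Density-based algorithms for corruption-robust contextual search and convex optimization, arXiv:2206.07528.

\bibitem[Sak26]{Sak26}
S.~Sakaue.
Minimax-optimal small-loss regret in online convex optimization and applications to contextual search and online inverse optimization.
arXiv:2611.27572, 2026.

\end{thebibliography}
\end{document}
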